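\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\mZB}{m_{Z_B}}
\begin{document}

\title{A sharp lower bound on the diphoton width of the baryonic
pseudoscalar in supersymmetry with gauged baryon number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Supersymmetric theories with local baryon number contain a pseudoscalar
$A_B^0$ which decays to photons through the fermions that cancel the anomalies.
Its diphoton rate has been studied numerically in one such theory, the BLMSSM.
We bound the one-loop amplitude analytically in every theory in which these
fermions get their masses from a pair of baryonic Higgs superfields, for
arbitrary representations and Yukawa matrices. For heavy fermions the
$SU(2)_L$ and hypercharge couplings of $A_B^0$ obey
$C_WC_Y\ge(3g_B/2\mZB)^2$, and
$\Gamma(A_B^0\to\gamma\gamma)\ge
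9\alpha^2g_B^2m_{A_B}^3/(64\pi^3\mZB^2\sin^22\beta_B)$.
Below the pair threshold, finite masses and mixing multiply the amplitude by a
factor between $2-F_*$ and $F_*$, where $F_*$ is the form factor of the lightest
fermion. These constants are optimal. In the BLMSSM we also include electroweak
mixing. The parameters once proposed for the 750 GeV excess then give at most
about $0.8$ fb, while the rate of the 95 GeV excess corresponds to a decay
constant near $1$ TeV.
\end{abstract}

\maketitle

\section{Introduction\label{sec1}}

The diphoton excess near 750 GeV in the first 13 TeV data of the LHC was not
confirmed. With $139\;{\rm fb}^{-1}$, the ATLAS collaboration finds no
significant resonance above 160 GeV~\cite{ATLAS}. At 95.4 GeV, the ATLAS and CMS
data combine to a local excess of $3.1\sigma$~\cite{BHW}. To use such
measurements as tests of a theory, one needs to know how small and how large its
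diphoton rate can be over the whole parameter space.

Gauging baryon number B requires fermions beyond the standard model (SM), called
anomalons, to cancel the electroweak anomalies of $U(1)_B$. In the BLMSSM, the
supersymmetric model with local baryon and lepton numbers~\cite{FW,Arnold}, they
are exotic quarks. Feng, Li, Zhang and Zhao~\cite{Feng} identified the
pseudoscalar $A_B^0$ of this model with the 750 GeV resonance. They reported a
numerical parameter region in which the signal reaches several fb and grows with
an exotic Yukawa coupling. They also reported that the signal of the CP-even
scalar $h_B^0$ is suppressed by a cancellation between up-type and down-type
quarks.

Later studies treat particular anomalon sectors without supersymmetry. Duerr,
Fileviez P\'erez and Smirnov~\cite{DFS} computed the diboson signals of a
baryonic Higgs boson for three sets of vector-like quarks, and used diphoton
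data to bound the symmetry breaking scale in each. Armbruster, Dobrescu and
Yu~\cite{ADY} analyzed the scalar for a set of colorless anomalons with mixing.
Axions from two baryonic Higgs fields are discussed in Refs.~\cite{DSU,KLY}. In
all these models the anomalon loops do not decouple, as the low-energy
theorems~\cite{LET} predict. To our knowledge, no lower bound has been given that
is independent of the anomalon sector.

In this work we derive such a bound, and show that it is attained. Two facts
produce it. First, the superpotential is holomorphic, so the contributions which
cancel in the photon coupling of the Goldstone boson add in that of $A_B^0$.
Second, although mixing can give single mass eigenstates large couplings of
either sign, gauge invariance bounds the partial sums of these couplings when
the states are ordered by mass. This controls the amplitude at finite masses. We
make use of the low-energy theorems, of the decay constant for two fields that
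break one $U(1)$~\cite{BS}, and of the observation, familiar from gauge
mediation~\cite{CFS}, that a $U(1)$ symmetry can force a mass determinant to be
a monomial. Our new results are the sum rule (\ref{sumrule}), the two-sided
estimates (\ref{window}) and (\ref{EWwindow}), and the width bounds
(\ref{floorA}) and (\ref{floorh}). For the BLMSSM they replace the scan of
Ref.~\cite{Feng} by formulae valid at any mass below threshold, and they correct
several of its conclusions.

Section~\ref{sec2} defines the class of models and gives their mass matrices.
The bounds are derived in section~\ref{sec3} and compared with data in
section~\ref{sec4}. Section~\ref{sec5} is a summary. Electroweak mixing is
treated in Appendix~\ref{appA}, and the optimality of the bounds in
Appendix~\ref{appB}.

\section{Supersymmetric models with B as a local gauge symmetry\label{sec2}}

We extend the minimal supersymmetric standard model by a gauge group $U(1)_B$
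with coupling $g_B$. Quarks have $B=1/3$, while leptons and Higgs doublets have
$B=0$. We make the following assumptions.
\begin{enumerate}
\item[(i)] $U(1)_B$ is broken by the vacuum expectation values (VEVs) of two SM
singlets $\hat\Phi_B$ and $\hat\varphi_B$, with charges $q>0$ and $-q$.
\item[(ii)] The anomalies are canceled by superfields $\hat\Psi$ with SM
charges, together with any number of SM singlets. The $\hat\Psi$ do not mix with
ordinary matter, and they all become massive through
\begin{equation}
{\cal W}=\tfrac12\hat\Psi^T\big(\Lambda\hat\Phi_B+\bar\Lambda\hat\varphi_B\big)\hat\Psi
+\mu_B\hat\Phi_B\hat\varphi_B\;.
\label{W}
\end{equation}
\item[(iii)] CP is conserved. Kinetic mixing and the contribution of the doublet
VEVs to the anomalon masses are neglected.
\end{enumerate}
The charge $q$, the representations and the matrices $\Lambda,\bar\Lambda$ are
otherwise arbitrary. Bare masses are absent from Eq.~(\ref{W}) automatically if
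the anomalons are chiral under the full gauge group. The BLMSSM has $q=1$ and
\begin{equation}
{\cal W}\supset\lambda_Q\hat Q_4\hat Q_5^c\hat\Phi_B
+\lambda_U\hat U_4^c\hat U_5\hat\varphi_B+\lambda_D\hat D_4^c\hat D_5\hat\varphi_B\;,
\end{equation}
where $\hat Q_4,\hat U_4^c,\hat D_4^c$ have the SM charges of a quark family. Its
exotic leptons do not couple to $\hat\Phi_B,\hat\varphi_B$. For this model we
will restore the doublet VEVs.

We expand the scalar fields as
\begin{equation}
\Phi_B=\frac{v_B+\Phi_B^0+iP_B}{\sqrt2}\;,\qquad
\varphi_B=\frac{\bar v_B+\varphi_B^0+i\bar P_B}{\sqrt2}\;,
\end{equation}
with $v_B=Vc_B$, $\bar v_B=Vs_B$, $c_B=\cos\beta_B>0$ and $s_B=\sin\beta_B>0$.
The gauge boson mass is $\mZB=qg_BV$. A gauge transformation moves
$(P_B,\bar P_B)$ along $(v_B,-\bar v_B)$, so the Goldstone boson and the physical
pseudoscalar are
\begin{equation}
G_B^0=c_BP_B-s_B\bar P_B\;,\qquad A_B^0=s_BP_B+c_B\bar P_B\;.
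\label{AG}
\end{equation}
The phases of $\Phi_B$ and $\varphi_B$ contain $s_B^2A_B^0/f$ and $c_B^2A_B^0/f$
respectively, with the decay constant
\begin{equation}
f=Vs_Bc_B=\frac{\mZB\sin2\beta_B}{2qg_B}\;.
\label{f}
\end{equation}

The tree level potential consists of mass terms for $|\Phi_B|^2$ and
$|\varphi_B|^2$, the soft term $-m_{A_B}^2s_Bc_B(\Phi_B\varphi_B+{\rm h.c.})$ and
the $D$-term $\frac12q^2g_B^2(|\Phi_B|^2-|\varphi_B|^2)^2$. In the basis
$(\Phi_B^0,\varphi_B^0)$ it gives
\begin{equation}
{\cal M}^2=\mZB^2\begin{pmatrix}c_B^2&-s_Bc_B\\-s_Bc_B&s_B^2\end{pmatrix}
+m_{A_B}^2\begin{pmatrix}s_B^2&-s_Bc_B\\-s_Bc_B&c_B^2\end{pmatrix}.
\label{Meven}
\end{equation}
The off-diagonal element is negative. The lighter eigenstate is therefore
$h_B^0=\cos\theta\,\Phi_B^0+\sin\theta\,\varphi_B^0$ with $0<\theta<\pi/2$. Put
$\xi=\sin(\theta+\beta_B)$. The second matrix is positive semidefinite, so
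$m_{h_B}^2\ge\mZB^2(1-\xi^2)$. The trial vector $(c_B,s_B)$ gives
$m_{h_B}^2\le\mZB^2\cos^22\beta_B$. Hence
\begin{equation}
1\ge\xi^2\ge1-m_{h_B}^2/\mZB^2\ge\sin^22\beta_B\;.
\label{xi}
\end{equation}

The anomalon mass matrix splits into blocks, one for each irreducible SM
representation $\rho$. The block $M$ pairs the $\nu$ left-handed multiplets in
$\bar\rho$ (rows) with the $\nu$ multiplets in $\rho$ (columns). We write
$M=M_\Phi+M_\varphi$, where the two terms are proportional to $v_B$ and
$\bar v_B$. Let $\bar X$ and $X$ be the diagonal matrices of $-B/q$ on the rows
and columns. Gauge invariance of Eq.~(\ref{W}) means that $\bar X_{kk}+X_{ll}$
equals $1$ on the nonzero entries of $M_\Phi$ and $-1$ on those of $M_\varphi$.
Thus, for real $\tau$,
\begin{equation}
e^{i\tau\bar X}Me^{i\tau X}=e^{i\tau}M_\Phi+e^{-i\tau}M_\varphi\;,\qquad
\bar XM+MX=M_\Phi-M_\varphi\;.
\label{ward}
\end{equation}
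All terms of $\det M$ have the same degree and the same baryon number. So there
are integers $n_\rho,\bar n_\rho\ge0$ with
\begin{equation}
\det M\propto v_B^{n_\rho}\,\bar v_B^{\bar n_\rho}\;,\qquad
n_\rho+\bar n_\rho=\nu\;,\qquad n_\rho-\bar n_\rho=\Tr\bar X+\Tr X\;.
\label{det}
\end{equation}

For $a=W,Y,\gamma,g$, let $G_a$ denote $T_3$, $Y$, $Q=T_3+Y$ and one color
generator, respectively. We define
\begin{equation}
e_\rho^a=\tfrac12{\rm tr}_\rho\,G_a^2\;,\qquad
N_a=\sum_\rho e^a_\rho n_\rho\;,\qquad \bar N_a=\sum_\rho e^a_\rho\bar n_\rho\;.
\end{equation}
A complex representation and its conjugate both appear in the sums, so Dirac and
Majorana fermions are counted correctly. All these numbers are nonnegative, and
$N_\gamma=N_W+N_Y$. By Eq.~(\ref{det}), the anomalons contribute
$-q(N_a-\bar N_a)$ to $\Tr(BG_a^2)$. The SM quarks contribute $3/2,\,-3/2,\,0,\,0$.
Anomaly cancellation therefore requires
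\begin{equation}
N_W-\bar N_W=\bar N_Y-N_Y=\frac3{2q}\;,\qquad
N_\gamma=\bar N_\gamma\ge\frac3{2q}\;,\qquad N_g=\bar N_g\;.
\label{anomaly}
\end{equation}
In the BLMSSM,
\begin{equation}
(N_W,\bar N_W)=(\tfrac32,0)\;,\quad(N_Y,\bar N_Y)=(\tfrac16,\tfrac53)\;,\quad
N_\gamma=\tfrac53\;,\quad N_g=1\;.
\label{NBL}
\end{equation}

\section{The decays $A_B^0,h_B^0\to\gamma\gamma,\;gg$ and
$A_B^0\to ZZ,\;Z\gamma,\;WW$\label{sec3}}

We decompose each block as $M=\sum_im_iL_iR_i^\dagger$, with orthonormal vectors
$L_i$, orthonormal vectors $R_i$, and $m_1\ge\dots\ge m_\nu>0$. Photon and gluon
vertices are diagonal in this basis. Only the diagonal Yukawa couplings enter
the triangle diagrams, through
\begin{equation}
w_i=\frac{L_i^\dagger M_\Phi R_i}{m_i}\;,\qquad
u_i=\frac{L_i^\dagger M_\varphi R_i}{m_i}\;.
\label{wu}
\end{equation}
We have $w_i+u_i=1$, and Eq.~(\ref{ward}) gives
$w_i-u_i=L_i^\dagger\bar XL_i+R_i^\dagger XR_i$. So $w_i$ and $u_i$ are real.
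Equation~(\ref{det}) gives $\sum_iw_i=\Tr(M^{-1}M_\Phi)=n_\rho$, and likewise
$\sum_iu_i=\bar n_\rho$.

For $S=A_B^0,h_B^0$, the standard one-loop widths~\cite{SDGZ} read
\begin{equation}
\Gamma(S\to\gamma\gamma)=\frac{\alpha^2m_S^3}{64\pi^3}\,C_\gamma(S)^2\;,\qquad
\Gamma(S\to gg)=\frac{\alpha_s^2m_S^3}{8\pi^3}\,C_g(S)^2\;,
\label{widths}
\end{equation}
where the fermion loops give
\begin{align}
C_a(A_B^0)&=\frac1f\sum_\rho e_\rho^a\sum_i\big(s_B^2w_i+c_B^2u_i\big)F_P(x_i)\;,
\nonumber\\
C_a(h_B^0)&=\frac2{3f}\sum_\rho e_\rho^a\sum_i
\big(s_B\cos\theta\,w_i+c_B\sin\theta\,u_i\big)F_S(x_i)\;,
\label{C}
\end{align}
with $x_i=m_S^2/4m_i^2$. Let $m_*$ be the smallest anomalon mass. We work below
the pair threshold, $m_S<2m_*$, where
\begin{align}
F_P(x)&=\frac{\arcsin^2\!\sqrt x}{x}
=2\int_0^1\!dy\int_0^{1-y}\!\frac{dz}{1-4xyz}\;,\nonumber\\
F_S(x)&=\frac{3\,[\,x+(x-1)\arcsin^2\!\sqrt x\,]}{2x^2}
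=3\int_0^1\!dy\int_0^{1-y}\!dz\,\frac{1-4yz}{1-4xyz}\;.
\label{F}
\end{align}
Since $4yz\le1$, both functions are increasing and convex. They start at $1$ and
reach $F_P(1)=\pi^2/4$ and $F_S(1)=3/2$. CP conservation forbids diagonal
couplings of $A_B^0$ to sfermions, so for $A_B^0$ Eq.~(\ref{C}) is the complete
one-loop result. For $h_B^0$ there are also sfermion loops, which fall as the
inverse square of the soft masses when the other parameters are fixed. Our
statements on $h_B^0$ refer to the fermion loops, with tree level Higgs mixing.

We first take the anomalons much heavier than $A_B^0$ and $Z$. The form factors
equal one, and the low-energy theorem gives, up to an overall sign convention,
\begin{equation}
{\cal L}=\frac{A_B^0}{4\pi}\Big(\alpha_sC_g\,G\tilde G+\alpha_2C_W\,W\tilde W
+\alpha_YC_Y\,B\tilde B\Big)\;,\qquad
C_a=\frac{s_B^2N_a+c_B^2\bar N_a}{f}\;.
\label{Leff}
\end{equation}
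Here $G,W,B$ are the SM field strengths and $C_\gamma=C_W+C_Y$. In the plane
$(P_B,\bar P_B)$, the coupling $C_a$ is the component along $A_B^0$ of the vector
$(N_a/v_B,\bar N_a/\bar v_B)$. Its component along $G_B^0$ is
$(N_a-\bar N_a)/V$, which equals $\pm3g_B/2\mZB$ for $a=W,Y$. Evaluating the
scalar product of these two vectors in both bases, we obtain
\begin{equation}
C_WC_Y=\Big(\frac{3g_B}{2\mZB}\Big)^2+\frac{N_WN_Y}{v_B^2}
+\frac{\bar N_W\bar N_Y}{\bar v_B^2}\;\ge\;\Big(\frac{3g_B}{2\mZB}\Big)^2 .
\label{sumrule}
\end{equation}
The lower bound contains neither $q$, nor $\tan\beta_B$, nor any property of the
anomalons. The photon coupling and the $ZZ$ coupling
$C_Z=C_W\cot^2\theta_W+C_Y\tan^2\theta_W$ are both at least
$2\sqrt{C_WC_Y}\ge3g_B/\mZB$.

This argument extends to any number of singlet Higgs superfields, with charges
$q_k$ and VEVs $v_k$, as long as each $\det M$ is a monomial in them. That is the
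case, for instance, if each anomalon gets its mass from a single field. The
coupling vectors now have components $N_{a,k}/v_k\ge0$, with
$\sum_kq_kN_{W,k}=-\sum_kq_kN_{Y,k}=3/2$. The unit vector along the Goldstone
boson has components $g_Bq_kv_k/\mZB$. The sum over physical pseudoscalars thus
obeys
\begin{equation}
\sum_AC_\gamma(A)^2\ge4\sum_AC_W(A)C_Y(A)
=\frac{9g_B^2}{\mZB^2}+4\sum_k\frac{N_{W,k}N_{Y,k}}{v_k^2}\;.
\label{multi}
\end{equation}

We return to two Higgs superfields and allow finite masses. The weights $w_i$
need not lie in $[0,1]$. For example, a state of mass
$m_i\propto\bar v_B^N/v_B^{N-1}$ has $w_i=1-N$, so Eq.~(\ref{C}) cannot be
bounded term by term. What does hold is
\begin{equation}
0\le\omega_j\le j\;,\qquad\omega_j=\sum_{i=1}^jw_i\qquad(j=1,\dots,\nu)\;.
\label{partial}
\end{equation}
To prove this, consider the polynomial
\begin{equation}
\Delta_j(z)=\det\Big[L_i^\dagger(zM_\Phi+M_\varphi)R_k\Big]_{i,k=1}^{j}\;.
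\end{equation}
At $z=1$ the matrix is diagonal, so $\Delta_j(1)=m_1\cdots m_j$ and
$\Delta_j'(1)=\omega_j\Delta_j(1)$. For $z=e^{2i\tau}$, Eq.~(\ref{ward}) shows
that $zM_\Phi+M_\varphi$ has the same singular values as $M$. The $i$th largest
singular value of a submatrix does not exceed that of the full
matrix~\cite{HJ}. Therefore $|\Delta_j(z)|\le\Delta_j(1)$ on the unit circle, and
by the maximum modulus principle also inside it. Letting $z$ increase to $1$
along the real axis gives $\omega_j\ge0$. The same argument with $M_\Phi$ and
$M_\varphi$ exchanged gives $\sum_{i\le j}u_i=j-\omega_j\ge0$. This proves
Eq.~(\ref{partial}).

Now let $F$ be either form factor, and put $F_i=F(x_i)$, $F_0=1$, $\omega_0=0$ and
\begin{equation}
F_*=F(m_S^2/4m_*^2)\;.
\end{equation}
Then $1=F_0\le F_1\le\dots\le F_\nu\le F_*$, and summation by parts gives
\begin{equation}
\sum_iw_iF_i=n_\rho+\sum_{j=0}^{\nu-1}(F_{j+1}-F_j)(n_\rho-\omega_j)\;.
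\end{equation}
By Eqs.~(\ref{partial}) and (\ref{det}),
$-\bar n_\rho\le n_\rho-\omega_j\le n_\rho$. Hence
\begin{equation}
n_\rho-(F_*-1)\,\bar n_\rho\le\sum_iw_iF_i\le F_*\,n_\rho\;.
\end{equation}
The same holds for $\sum_iu_iF_i$ with $n_\rho$ and $\bar n_\rho$ exchanged. We
multiply by $e_\rho^a$ and sum over $\rho$. For $a=\gamma,g$, anomaly
cancellation gives $N_a=\bar N_a$, so both sums lie between $(2-F_*)N_a$ and
$F_*N_a$. They enter Eq.~(\ref{C}) with positive coefficients, which add up to
$1$ for $A_B^0$ and to $\xi$ for $h_B^0$. We conclude that
\begin{equation}
C_a(A_B^0)=\frac{N_a}{f}K_a^P\;,\qquad
C_a(h_B^0)=\frac{2\xi N_a}{3f}K_a^S\;,\qquad
2-F_*\le K_a^{P,S}\le F_*\;,
\label{window}
\end{equation}
for $a=\gamma,g$, where $F_*$ is evaluated with $F_P$ and $F_S$ respectively. If
$m_*\ge m_{A_B}$, then $F_*\le\pi^2/9$. The amplitudes of $A_B^0$ are then fixed
to within $10\%$, whatever the Yukawa matrices are.

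Combining Eqs.~(\ref{f}), (\ref{anomaly}) and (\ref{window}), we find for
$F_*\le2$ our main result,
\begin{equation}
\Gamma(A_B^0\to\gamma\gamma)\;\ge\;
\frac{9\alpha^2g_B^2\,m_{A_B}^3}{64\pi^3\,\mZB^2\sin^22\beta_B}\,(2-F_*)^2\;.
\label{floorA}
\end{equation}
For $h_B^0$ we always have $F_*\le3/2$, and Eq.~(\ref{xi}) gives
\begin{equation}
\Gamma(h_B^0\to\gamma\gamma)\Big|_{\rm fermion\ loops}\;\ge\;
\frac{\alpha^2g_B^2\,m_{h_B}^3}{16\pi^3\,\mZB^2}\,(2-F_*)^2\;.
\label{floorh}
\end{equation}
Appendix~\ref{appB} gives an anomaly-free model that saturates
Eqs.~(\ref{sumrule}) and (\ref{floorA}) in the heavy limit. It also shows that
neither end of the interval in Eq.~(\ref{window}) can be improved uniformly in
the model.

In the BLMSSM the couplings to the Higgs doublets mix the exotic quarks. The mass
matrix for each electric charge has the form~\cite{Feng}
\begin{equation}
M=\begin{pmatrix}a&b\\b'&d\end{pmatrix},\qquad\delta=\frac{bb'}{ad-bb'}\;.
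\label{M2}
\end{equation}
For charge $2/3$,
$(a,d,b,b')=(\lambda_Qv_B,\,\lambda_U\bar v_B,\,-Y_{u_5}v_d,\,-Y_{u_4}v_u)/\sqrt2$.
For charge $-1/3$, the entries are
$(-\lambda_Qv_B,\,\lambda_D\bar v_B,\,-Y_{d_5}v_u,\,-Y_{d_4}v_d)/\sqrt2$.
Appendix~\ref{appA} shows, without expanding in $b$ or $b'$, that
\begin{gather}
C_\gamma(A_B^0)=\frac{4K_t+K_b}{3f}\;,\qquad C_g(A_B^0)=\frac{K_t+K_b}{2f}\;,
\nonumber\\
1-|\delta|H(x)\le K_{t,b}\le F(x)+|\delta|H(x)\;,\qquad H(x)=\frac{d}{dx}\big[xF(x)\big]\;.
\label{EWwindow}
\end{gather}
Here $F=F_P$, while $\delta$ and $x$ refer to the matrix of the given charge and
to its lighter eigenstate. The same formulae hold for $h_B^0$ with $F=F_S$ and
$1/f$ replaced by $2\xi/3f$. Whenever $|\delta|H<1$ in both sectors, the up-type
and down-type loops therefore add, for both bosons. The cancellation reported for
$h_B^0$ in Ref.~\cite{Feng} does not occur there.

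For heavy exotic quarks with $b=b'=0$, Eqs.~(\ref{NBL}) and (\ref{Leff}) give
$r\equiv C_W/C_\gamma=\frac9{10}\sin^2\beta_B$. Rotating Eq.~(\ref{Leff}) to the
physical gauge bosons, as for any singlet resonance~\cite{LL}, we get
\begin{align}
\frac{\Gamma_{WW}}{\Gamma_{\gamma\gamma}}&=\frac{2r^2}{s_W^4}
\Big(1-\frac{4m_W^2}{m_{A_B}^2}\Big)^{3/2},\qquad
\frac{\Gamma_{Z\gamma}}{\Gamma_{\gamma\gamma}}=\frac{2(r-s_W^2)^2}{s_W^2c_W^2}
\Big(1-\frac{m_Z^2}{m_{A_B}^2}\Big)^{3},\nonumber\\
\frac{\Gamma_{ZZ}}{\Gamma_{\gamma\gamma}}&=
\Big[r\,\frac{c_W^2}{s_W^2}+(1-r)\frac{s_W^2}{c_W^2}\Big]^2
\Big(1-\frac{4m_Z^2}{m_{A_B}^2}\Big)^{3/2},
\label{ratios}
\end{align}
with $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$.

Finally, at leading order the ratio $\sigma(gg\to S)/\Gamma(S\to gg)$ is the same
for all narrow spin-0 states of a given mass. We take it from a reference scalar
with cross section $\sigma_H$ and gluonic width $\Gamma_H$. The diphoton signal is
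then
\begin{equation}
\mu\equiv\sigma(gg\to S)\,{\rm BR}(S\to\gamma\gamma)
=\sigma_0\,B_{gg}\,(C_\gamma\times1\,{\rm TeV})^2\;,\qquad
\sigma_0=\frac{\sigma_H}{\Gamma_H}\,\frac{\alpha^2m_S^3}{64\pi^3\,{\rm TeV}^2}\;,
\label{mu}
\end{equation}
where $B_{gg}={\rm BR}(S\to gg)$. All other decay channels enter only through
$B_{gg}\le1$.

\section{Numerical analyses\label{sec4}}

The numbers in this section come from inserting published inputs into the
formulae above; no scan or simulation is involved. Unlike the inequalities of
section~\ref{sec3}, they carry QCD and parton density uncertainties, which we
estimate at roughly $20\%$ in $\mu$. We use $\alpha=1/137$ for real photons and
$s_W^2=0.23$.

Table~\ref{tab} lists $\sigma_0$ at 13 TeV. At 95 GeV, $\sigma_H$ and $\Gamma_H$
are those quoted in Ref.~\cite{FoxWeiner}. At the other masses $\sigma_H$ is the
effective theory cross section from Eq.~(3.4) and Table~1 of
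Ref.~\cite{Anastasiou}. The corresponding width is~\cite{CKS}
\begin{equation}
\Gamma_H=\frac{\alpha_s^2m_S^3}{72\pi^3(246.2\;{\rm GeV})^2}
\Big[1+17.9\,\frac{\alpha_s}\pi+157\,\frac{\alpha_s^2}{\pi^2}\Big]\;,
\end{equation}
where we have dropped a logarithm whose effect is about $1\%$ or less.

\begin{table}[h]
\caption{Inputs to Eq.~(\ref{mu}).\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$m_S$ (GeV)&95&160&400&750\\ \hline
$\alpha_s(m_S)$&--&0.1088&0.0965&0.0896\\
$\sigma_H$ (pb)&76.3&27.4&3.16&0.497\\
$\Gamma_H$ (MeV)&0.15&0.648&7.49&41.0\\
$\sigma_0$ (fb)&11.7&4.65&0.725&0.137
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with the parameters of Fig.~1 of Ref.~\cite{Feng}. They are
$m_{A_B}=750$ GeV, $\mZB=1$ TeV, $g_B=0.35$, $\tan\beta_B=3$, $\tan\beta=1.5$,
$Y_{u_4}=0.2Y_t$, $Y_{u_5}=0.4Y_t$ and $Y_{d_4}=Y_{d_5}=0.7Y_b$, so that $f=857$
GeV. We allow all $\lambda_Q\ge1$ and $\lambda_{U},\lambda_D\ge0.3$. In both
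matrices (\ref{M2}), in GeV,
\begin{equation}
|a|>638\;,\qquad|d|>574\;,\qquad|b|<47\;,\qquad|b'|<35\;.
\end{equation}
The off-diagonal part shifts the singular values by less than 47 GeV, so
$m_*>527$ GeV. This gives $F_P<1.24$, $H<1.6$ and $|\delta|<0.005$.
Equation~(\ref{EWwindow}) yields $0.99<K_{t,b}<1.25$, and hence
\begin{equation}
0.5\;{\rm fb}\lesssim\mu/B_{gg}\lesssim0.8\;{\rm fb}\;.
\label{bench}
\end{equation}
This is below the $3\sigma$ range of the value $(4.4\pm1.1)$ fb adopted in
Ref.~\cite{Feng}. Independently of the QCD inputs, the diphoton width varies by
less than a factor $1.6$ over the whole region. The reported growth of the signal
with $\lambda_Q$, across that entire range, is thus not a property of the
one-loop amplitude. The central value would need $f\approx0.3$ TeV for heavy
quarks.

We note two differences in the analytic input, although we have not traced the
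whole numerical discrepancy to them. The relative signs in Eq.~(\ref{AG}) and the
off-diagonal sign in Eq.~(\ref{Meven}) are opposite to those of Ref.~\cite{Feng}.
Also, the $A_B^0$ couplings in Appendix~B of that paper exchange $s_B$ and $c_B$
between the two members of the exotic doublet, which $SU(2)_L$ does not allow.

For $\tan\beta_B=3$ we have $r=0.81$. At 750 GeV, Eq.~(\ref{ratios}) then gives
\begin{equation}
\Gamma_{WW}:\Gamma_{ZZ}:\Gamma_{Z\gamma}:\Gamma_{\gamma\gamma}\simeq23:7.0:3.6:1
\end{equation}
in the heavy quark limit. Ref.~\cite{Feng} quotes ${\cal O}(1)$,
${\cal O}(10^{-1})$ and ${\cal O}(10^{-1})$ for the three ratios. Gluons still
dominate the width. At leading order the electroweak widths sum to at most
$(3\alpha_2^2C_W^2+\alpha_Y^2C_Y^2)/(8\alpha_s^2C_g^2)$ times $\Gamma_{gg}$. In the
BLMSSM this is largest for $s_B\to1$, where it is $0.12$ at 750 GeV. So
$B_{gg}\gtrsim0.9$ if $A_B^0$ decays only to SM gauge bosons.

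Next we use the null searches. For a narrow resonance, the ATLAS $95\%$ CL limits
on the fiducial cross section are $12.5$ fb at 160 GeV and $1.1$ fb at 400
GeV~\cite{ATLAS}. Let $\epsilon$ be the fiducial acceptance. For every model of
section~\ref{sec2} with colored anomalons, Eqs.~(\ref{floorA}) and (\ref{mu}) imply
\begin{equation}
\frac{\mZB\sin2\beta_B}{g_B}\;\gtrsim\;(2-F_*)\sqrt{\epsilon B_{gg}}\times
\begin{cases}1.8\;{\rm TeV},&m_{A_B}=160\;{\rm GeV},\\
2.4\;{\rm TeV},&m_{A_B}=400\;{\rm GeV}.\end{cases}
\label{limit}
\end{equation}
In contrast to the limits of Ref.~\cite{DFS}, these need no choice of
representations, multiplicities or degenerate masses. For a specific model,
dedicated diphoton or dijet limits can be stronger.

Last, we consider the excess at 95.4 GeV. Its strength is
$0.24^{+0.09}_{-0.08}$ times the SM rate of about $0.126$ pb~\cite{BHW}, that is
$\mu\approx30^{+11}_{-10}$ fb. A singlet coupled to vector-like quarks was
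considered for it in Ref.~\cite{FoxWeiner}. In the BLMSSM with heavy, weakly mixed
exotic quarks we have $C_\gamma=5/3f$, so $A_B^0$ gives this rate when
\begin{equation}
f\approx\big(1.04^{+0.23}_{-0.15}\big)\sqrt{B_{gg}}\;{\rm TeV}\;.
\end{equation}
The errors shown are experimental, and the Yukawa couplings do not enter. Since
$\min(v_B,\bar v_B)\le\sqrt2f$, this interpretation requires an exotic quark
lighter than about $\max(\lambda_Q,\lambda_U,\lambda_D)\,f$. We have matched only
the rate, and have not made a fit that includes the searches for exotic quarks
and for $Z_B$.

\section{Summary\label{sec5}}

When a pair of Higgs superfields breaks local baryon number and gives the
anomalons their masses, the pseudoscalar $A_B^0$ has a minimal diphoton width.
For heavy anomalons the minimum is fixed by $m_{A_B}$, $g_B/\mZB$ and
$\tan\beta_B$, and an explicit model attains it. Finite masses and arbitrary mixing
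among the anomalons change the amplitude by a relative amount of at most
$F_*-1$, and this estimate is optimal. The fermion loops of $h_B^0$ obey an
analogous bound.

For the BLMSSM with small electroweak mixing, the diphoton amplitude is governed
by the single scale $f$. The parameters proposed for the 750 GeV excess give less
than 1 fb, and the 95 GeV rate selects $f\approx1$ TeV.

Our bounds hold at one loop and below the anomalon pair threshold. We have
controlled electroweak mixing only in the BLMSSM. A lower bound on the LHC
signal, as opposed to the width, also requires colored anomalons and knowledge of
$B_{gg}$.

\appendix

\section{The amplitudes with electroweak mixing of the exotic quarks\label{appA}}

For the real matrix (\ref{M2}), define $w_i,u_i$ by Eq.~(\ref{wu}) with
$M_\Phi={\rm diag}(a,0)$ and $M_\varphi={\rm diag}(0,d)$. By Eq.~(\ref{C}), the
contribution of one charge sector is proportional to
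\begin{equation}
K=t_1F_1+t_2F_2\;,\qquad t_i=p\,w_i+(1-p)\,u_i\;.
\end{equation}
Here $p=s_B^2$ for $A_B^0$ and $p=s_B\cos\theta/\xi$ for $h_B^0$, so $0<p<1$. The
group factors are $3Q^2$ for photons and $1/2$ for gluons, which gives the first
line of Eq.~(\ref{EWwindow}).

Taking the traces of $pM_\Phi+(1-p)M_\varphi$ with $M^{-1}$ and with $M^T$, we find
\begin{equation}
t_1+t_2=1+\delta\;,\qquad
m_1^2t_1+m_2^2t_2=pa^2+(1-p)d^2\equiv\bar m^2\;.
\end{equation}
For $m_1>m_2$ it follows that
\begin{equation}
K=(1+\delta)F_2-(F_2-F_1)\,\frac{\bar m^2-(1+\delta)m_2^2}{m_1^2-m_2^2}\;.
\label{Kexact}
\end{equation}
No matrix element exceeds the largest singular value, so $|a|,|d|\le m_1$. Since
$|ad|=|1+\delta|\,m_1m_2$, we also have $|a|,|d|\ge|1+\delta|\,m_2$. Therefore
$(1+2\delta)m_2^2\le\bar m^2\le m_1^2$. Inserting this in Eq.~(\ref{Kexact}) gives
\begin{equation}
F_1+\delta\,(F_2+D)\le K\le F_2+\delta\,(F_2-D)\;,\qquad
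D=\frac{m_2^2(F_2-F_1)}{m_1^2-m_2^2}=x_1\frac{F_2-F_1}{x_2-x_1}\;.
\end{equation}
Because $F$ is increasing and convex, $0\le D\le x_2F'(x_2)$, and so
$|F_2\pm D|\le H(x_2)$. Together with $F_1\ge1$, this proves
Eq.~(\ref{EWwindow}). The case $m_1=m_2$ follows by continuity. For the
pseudoscalar, $H(x)=\arcsin\sqrt x/\sqrt{x(1-x)}$.

\section{The models which saturate the bounds\label{appB}}

Choose an integer $N\ge1$ and set $q=3/2N$. For $k=1,\dots,N$, introduce
superfields with the $SU(3)_C\otimes SU(2)_L\otimes U(1)_Y\otimes U(1)_B$ charges
\begin{equation}
\hat T_k\sim(1,3,0,-q/2)\;,\quad\hat E_k\sim(1,1,-1,B_k)\;,\quad
\hat E_k^c\sim(1,1,1,q-B_k)\;,
\end{equation}
where $B_k=q(N+\frac32-2k)$, so that $\sum_kB_k=Nq/2$. They give
$\Tr(BT_3^2)=-Nq=-3/2$, $\Tr(BY^2)=3/2$ and $\Tr(B^2Y)=q\sum_k(q-2B_k)=0$, as
required. The anomalies $\Tr B$ and $\Tr B^3$ are canceled by adding, for each
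component, one SM singlet of opposite baryon number. For $N=1$ the fields with SM
charges are those of the nonsupersymmetric model of Ref.~\cite{FP}. We take
\begin{equation}
{\cal W}\supset\lambda_T\hat\Phi_B\sum_{k=1}^N\hat T_k\hat T_k
+\lambda\,\hat\varphi_B\sum_{k=1}^N\hat E_k^c\hat E_k
+\lambda'\,\hat\Phi_B\sum_{k=1}^{N-1}\hat E_k^c\hat E_{k+1}\;.
\end{equation}
Then $N_W=\bar N_Y=N_\gamma=3/2q$ and $\bar N_W=N_Y=0$. For heavy anomalons,
Eqs.~(\ref{sumrule}) and (\ref{floorA}) are equalities at every $\tan\beta_B$. So
is Eq.~(\ref{floorh}) in the limit $m_{A_B}\gg\mZB$, where $\theta\to\beta_B$.

If $\lambda'=0$ and all anomalons are degenerate, then $K_\gamma^P=F_*$. This is
the upper end of Eq.~(\ref{window}). For the lower end, let
$\lambda\bar v_B/\lambda'v_B\to0$. Then $N-1$ charged singlets have masses close
to $\lambda'v_B/\sqrt2$. The remaining one has
$m_*\simeq(\lambda\bar v_B)^N/[\sqrt2(\lambda'v_B)^{N-1}]$, with weights
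$w\to1-N$ and $u\to N$. We keep $m_{A_B}/m_*$ fixed and the triplets heavy, so
that all other form factors tend to one. Equation~(\ref{C}) gives
\begin{equation}
K_\gamma^P\to1+(F_*-1)\Big[c_B^2-\Big(1-\frac1N\Big)s_B^2\Big]\;,
\end{equation}
which approaches $2-F_*$ for large $N$ and $\tan\beta_B$.

The exclusion of bare masses in assumption (ii) cannot be dropped. Add to any
model two pairs of unit-charge singlets, vector-like under the full gauge group,
with the mass matrix (\ref{M2}). Let $b,b'$ be bare masses, and let
$a\propto v_B$ and $d\propto\bar v_B$. These fields leave the anomalies
unchanged. In the heavy limit they shift $fC_\gamma(A_B^0)$ by $ad/(ad-bb')$, which
can be tuned to $-N_\gamma$.

\end{document}
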